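\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\begin{document}

\title{Weighted Popular Matchings via Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Applicants with positive weights rank jobs, and a matching is \emph{popular} if no other matching defeats it in a weighted vote. Mestre showed how to find a popular matching, or decide that there is none, in $O(n+m)$ time for strict preference lists and in $O(\min(k\sqrt n,n)\,m)$ time for lists with ties, where $k$ counts the distinct weights.

We give a short proof of both bounds. Treating weights as budgets, we run an auction that puts a price on every job. Counting arguments show that this one price vector certifies every popular matching, which leaves an ordinary bipartite matching problem.
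\end{abstract}

\section{Introduction}

Let $H=(A,J,E)$ be a bipartite graph with $n$ vertices and $m$ edges, joining applicants $A$ to jobs $J$. Every applicant $x$ has a weight $w(x)>0$ and orders its neighbors in a \emph{preference list}, possibly with ties. An applicant compares two matchings by the job it receives, and any job on its list is better than none. A matching $M'$ \emph{defeats} $M$ if the applicants who prefer $M'$ weigh more in total than those who prefer $M$. An undefeated matching is \emph{popular}. The task is to find one or to report that there is none.

Popularity goes back to G\"ardenfors~\cite{G75}. Abraham et al.~\cite{AIKM07} solved the problem for equal weights. Mestre~\cite{M07} introduced the weighted version and solved it in $O(n+m)$ time for strict lists and in $O(\min(k\sqrt n,n)\,m)$ time in general, with $k$ the number of different weights. His proof has three stages. An induction with many exchange cases shows that popular matchings are \emph{well-formed}. Edges are then pruned, guided by an invariant on the cheapest \emph{promotion paths}, until every well-formed matching that survives is popular. Finally such a matching is sought, in the case of ties by a rank-maximal matching algorithm~\cite{IKMMP06}.

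In this paper we prove the same two bounds, for arbitrary positive weights, without any of these stages. Like Mestre, we also obtain a largest popular matching at no extra cost. The only results we import are Egerv\'ary's duality theorem and the Hopcroft--Karp algorithm.

Our starting point is that, by duality, each popular matching is certified by prices on the jobs. The difficulty is that the prices depend on the matching we are looking for. The key step (Lemma~\ref{lem:max}) removes this dependence: if all jobs of positive price can be sold at prices $\lambda$, even with many applicants left out, then the maximum of $\lambda$ and any certificate is again a certificate. So it suffices to sell the jobs as dearly as possible, and a greedy auction does this.

\subsection{Related work}

Sng and Manlove~\cite{SM10} extended the weighted problem to jobs with capacities. Recently Iwamasa et al.~\cite{IKMT26} solved a matroid generalization in polynomial time. They avoid pruning, but retain well-formedness and refine the analysis of promotion paths. We do not treat these more general models.

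Testing popularity by a maximum weight matching is due to McCutchen~\cite{McC08} and Kavitha, Mestre and Nasre~\cite{KMN11}; Lemma~\ref{lem:dual} is the weighted dual form of that test. For equal weights, Matsui and Hamaguchi~\cite{MH16} and Kanaya and Takazawa~\cite{KT25} relate dual solutions to the structure of popular matchings. Kavitha et al.~\cite{KKMSS22} find popular assignments by raising integer dual levels, and Cs\'aji~\cite{C23} uses dual certificates for votes with integral margins.

Several other ingredients are borrowed. Last resorts and first jobs come from~\cite{AIKM07,M07}. Our formula for a bid is essentially Mestre's update rule for labels, and the accounting and sorted searches of Section~\ref{sec:impl} follow his. The proof of Lemma~\ref{lem:max} is modeled on the lattice arguments for prices in assignment markets~\cite{SS71,DG85}. What we add is that lemma in the setting of popularity, and the resulting proof that one auction certifies all popular matchings.

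\section{Prices}

As in~\cite{M07}, the applicants come grouped into categories $C_1,\dots,C_k$ of weights $w_1>\dots>w_k$, and arithmetic on weights takes unit time. Put $w_{k+1}=0$. We ignore isolated vertices, so $n=O(m)$. Append to the list of each applicant $x$ a private job $l(x)$, its \emph{last resort}, which stands for being unmatched. The matchings of the original instance now correspond to the \emph{complete} matchings, those that match every applicant. We write $M(u)$ for the mate of $u$ in $M$, and call a vertex without a mate \emph{free}. Ties are allowed throughout this section.

\begin{definition}
Let $\pi:J\to\mathbb R_{\ge0}$ be a price vector. Applicant $x$ \emph{accepts} a job $p$ on its list at $\pi$ if
\begin{itemize}
\item[\rm(A1)] $\pi(p)\le w(x)$,
\item[\rm(A2)] $\pi(q)\ge\pi(p)$ for every job $q$ that $x$ ties with $p$, and
\item[\rm(A3)] $\pi(q)\ge\pi(p)+w(x)$ for every job $q$ that $x$ prefers to $p$.
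\end{itemize}
A matching, complete or not, \emph{clears} $\pi$ if every matched applicant accepts its job and every job of positive price is matched.
\end{definition}

We use Egerv\'ary's theorem~\cite[Theorem~17.1]{S03} in the following form. In a bipartite graph with edge values $v\ge0$, a matching $M$ has maximum value if and only if there are vertex values $u\ge0$, zero on free vertices, such that $u(x)+u(q)\ge v(x,q)$ on every edge, with equality on $M$.

\begin{lemma}\label{lem:dual}
A complete matching $M$ is popular if and only if it clears some price vector.
\end{lemma}

\begin{proof}
Let $v(x,q)$ be $2w(x)$, $w(x)$ or $0$ according as $x$ finds $q$ better than, as good as, or worse than $M(x)$. A complete matching $M'$ defeats $M$ exactly when $v(M')>v(M)$, and any matching can be completed without losing value. So $M$ is popular if and only if it has maximum value.

In Egerv\'ary's condition, write $\pi$ for the restriction of $u$ to $J$. Equality on $M$ means $u(x)=w(x)-\pi(M(x))$. Then $u(x)\ge0$ is (A1) for $p=M(x)$, the inequalities for edges of value $w(x)$ and $2w(x)$ are (A2) and (A3), and those for edges of value $0$ follow from $u\ge0$. What remains says that free jobs have price zero.
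\end{proof}

\begin{lemma}\label{lem:max}
If a complete matching $M$ clears $\pi$ and some matching $N$ clears $\lambda$, then $M$ clears the pointwise maximum of $\pi$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $D=\{p:\lambda(p)>\pi(p)\}$. A job $p\in D$ has $\lambda(p)>0$, so we can put $x=N(p)$ and $p'=M(x)$. As $\pi(p)<\lambda(p)\le w(x)$, condition (A3) at $\pi$ shows that $x$ does not prefer $p$ to $p'$. The other two possibilities give
\begin{align*}
\lambda(p')&\ge\lambda(p)>\pi(p)\ge\pi(p') &&\text{if $p'$ equals or is tied with $p$,}\\
\lambda(p')&\ge\lambda(p)+w(x)>w(x)\ge\pi(p') &&\text{if $x$ prefers $p'$ to $p$.}
\end{align*}
Either way $p'\in D$. So the injective map $p\mapsto p'$ permutes $D$ and never decreases $\lambda$. Summing over $D$ shows that it preserves $\lambda$, which excludes the second case. Thus $p'$ has the same rank and the same $\lambda$-price as $p$, and $x$ accepts $p'$ at $\lambda$.

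We conclude that every job of $D$ is matched in $M$ to an applicant who accepts it at $\lambda$. The other applicants accept their jobs at $\pi$. In both cases, passing to the maximum keeps the price of the applicant's own job and lowers no other price, so acceptance persists. Jobs free in $M$ lie outside $D$ and keep price zero.
\end{proof}

In the auctions below, each applicant bids for the best jobs it can afford, and offers as much as (A1) and (A3) allow.

\begin{definition}
Given prices $\lambda$, the set $f(x)$ of \emph{first jobs} of $x$ consists of its best jobs among those of price at most $w(x)$. The \emph{bid} of $x$ is
\[
b(x)=\min\Big(\{w(x)\}\cup\{\lambda(q)-w(x): x\text{ prefers $q$ to the jobs in }f(x)\}\Big).
\]
\end{definition}

Whenever we use this definition, $x$ can afford $l(x)$, so $f(x)\neq\emptyset$. First jobs and bids always refer to the vector named $\lambda$. The following facts are immediate.

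\begin{observation}\label{obs:bid}
We have $0<b(x)\le w(x)$. If $p$ is a cheapest job of $f(x)$ and $\lambda(p)\le b(x)$, then $x$ accepts $p$ at $\lambda$. Moving a price within the interval $[0,w(x)]$ changes neither $f(x)$ nor $b(x)$.
\end{observation}

The last lemma of this section says that if $\lambda$ fails to certify a popular matching, then some jobs are priced below what their mates in that matching bid for them.

\begin{lemma}\label{lem:cheap}
Suppose that some matching clears $\lambda$, but the popular matching $M$ does not. Then $M$ clears some $\pi\ge\lambda$, and there is a number $t>0$ such that the set
\[
T=\{p:\lambda(p)<t\le\pi(p)\}
\]
is nonempty, and every $p\in T$, with $x=M(p)$, satisfies $p\in f(x)$ and $\pi(p)=t\le b(x)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:dual} and~\ref{lem:max}, $M$ clears some $\pi\ge\lambda$, and $\pi\ne\lambda$ by assumption. Let $t$ be the largest value of $\pi(p)$ over the jobs with $\pi(p)>\lambda(p)$. Then $T\ne\emptyset$ and $\pi=t$ on $T$. Take $p\in T$ and $x=M(p)$. By (A1), $\lambda(p)<t\le w(x)$. If $x$ prefers $q$ to $p$, then $\pi(q)\ge t+w(x)$ by (A3), and so $\lambda(q)=\pi(q)\ge t+w(x)$ by the choice of $t$. Hence $p\in f(x)$ and $b(x)\ge t$.
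\end{proof}

\section{Strict preference lists}

Without ties, $f(x)$ contains a single job, and we can sell each job to its highest bidder. This is the procedure {\sc price-strict} of Figure~\ref{fig:strict}.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\sc price-strict}\\
1 & $\lambda\gets0$, \ $N\gets\emptyset$\\
2 & {\bf for} each applicant $x$, in order of non-increasing weight\\
3 & \quad compute $f(x)=\{p\}$ and $b(x)$ from the current $\lambda$\\
4 & \quad {\bf if} $b(x)>\lambda(p)$\\
5 & \qquad $\lambda(p)\gets b(x)$; match $p$ to $x$ in $N$, freeing any earlier mate
\end{tabular}}
\caption{The auction for strict lists.\label{fig:strict}}
\end{figure}

\begin{theorem}\label{thm:strict-char}
Let $N$ and $\lambda$ be the output of {\sc price-strict}. Then $N$ clears $\lambda$, and the popular matchings are exactly the complete matchings that clear $\lambda$.
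\end{theorem}

\begin{proof}
From the turn of $x$ onward, prices move only within $[0,w(x)]$. So the computed $f(x)$ and $b(x)$ are those of the final $\lambda$. Each job that receives a bid is matched to a highest bidder and priced at that bid, and the other jobs cost zero. By Observation~\ref{obs:bid}, $N$ clears $\lambda$.

If a popular matching did not clear $\lambda$, Lemma~\ref{lem:cheap} would give $x$ and $p\in f(x)$ with $\lambda(p)<b(x)$, whereas $\lambda(p)$ is the highest bid for $p$. The converse is Lemma~\ref{lem:dual}.
\end{proof}

For illustration, the table below shows a run on the example of~\cite{M07}. The final prices of $p_1,\dots,p_5$ are $7,0,3,2,0$. Since $p_1$ must be matched, the only popular matching gives $x_1,\dots,x_4$ the jobs $p_1,p_3,p_5,p_4$.
\[
\begin{array}{c|c|l|c|c|l}
x & w(x) & \text{list} & f(x) & b(x) & \text{accepts}\\ \hline
x_1 & 7 & p_1\ p_2\ p_3 & p_1 & 7 & p_1,\ p_2\\
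x_2 & 4 & p_1\ p_3\ p_4 & p_3 & 3 & p_3\\
x_3 & 2 & p_3\ p_1\ p_4\ p_5 & p_4 & 1 & p_5\\
x_4 & 2 & p_1\ p_4\ p_5 & p_4 & 2 & p_4,\ p_5
\end{array}
\]

\subsection{Implementation}

The auction scans each list once. Let $H_\lambda$ be the graph joining every applicant to the jobs it accepts at $\lambda$. With or without ties, it is built in linear time by going down each list rank by rank and keeping the lowest price seen. We need a complete matching of $H_\lambda$ that leaves only jobs of price zero free.

With strict lists, (A1) and (A3) imply that an applicant accepts at most one job of positive price and at most one of price zero. If someone accepts nothing, there is no popular matching. Otherwise, as in~\cite{M06}, regard the jobs as vertices and each applicant as an edge or loop on the jobs it accepts. We must give each edge an endpoint of its own. Connected components are of three kinds.
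\begin{itemize}
\item If there are more edges than vertices, no complete matching exists.
\item If there are equally many, the component has one cycle. Orient the edges around the cycle and away from it, and give each edge its head. All its jobs are then matched.
\item Otherwise the component is a tree, and exactly one of its jobs must stay free. It contains a job of price zero, because $N\subseteq H_\lambda$ also leaves one of its jobs free. Take any job of price zero as the root, orient the edges away from it, and give each edge its head.
\end{itemize}
All of this takes linear time, which proves the first bound.

\begin{theorem}[Mestre~\cite{M07}]
For strict lists, $O(n+m)$ time suffices to decide whether a weighted popular matching exists and to construct one if it does.
\end{theorem}

To get a largest popular matching, that is, one with the fewest last resorts, root each tree at a last resort of price zero whenever it contains one.

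\section{Preference lists with ties}

With ties, an applicant bids for several jobs at once and will only take a cheapest one. We keep a graph $G$, which initially contains the jobs alone, and a matching $N$ of $G$. To \emph{insert} $x$ is to add it to $G$ with edges to $f(x)$. We change $N$ only along augmenting paths, so matched vertices stay matched.

Draw an \emph{arc} from each matched job $p$ to every job in $f(N(p))$, and let $R(p)$ be the set of jobs reachable from $p$ along arcs, including $p$ itself. Put $\beta(q)=b(N(q))$ if $q$ is matched, and $\beta(q)=0$ if $q$ is free. A price should not exceed $\beta$ and, by (A2), should not decrease along an arc. The highest such prices are
\begin{equation}\label{eq:price}
\lambda(p)=\min_{q\in R(p)}\beta(q).
\end{equation}
The procedure {\sc price-ties} of Figure~\ref{fig:ties} inserts the applicants in $2k$ batches, higher bids first. Lines 4 and 5 range over all applicants who have bid so far. As $0<b(x)\le w(x)$, everyone is inserted exactly once.

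\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\sc price-ties}\\
1 & $\lambda\gets0$, \ $N\gets\emptyset$\\
2 & {\bf for} $i=1$ {\bf to} $k$\\
3 & \quad compute $f(x)$ and $b(x)$ for all $x\in C_i$ from the current $\lambda$\\
4 & \quad insert all $x$ with $b(x)=w_i$; augment $N$ until it is maximum\\
5 & \quad insert all $x$ with $w_{i+1}<b(x)<w_i$; augment $N$ until it is maximum\\
6 & \quad recompute $\lambda$ by~\eqref{eq:price}
\end{tabular}}
\caption{The auction for lists with ties.\label{fig:ties}}
\end{figure}

\begin{theorem}\label{thm:ties-char}
Let $N$ and $\lambda$ be the output of {\sc price-ties}. Then $N$ clears $\lambda$, and the popular matchings are exactly the complete matchings that clear $\lambda$.
\end{theorem}

Given Lemma~\ref{lem:dual}, the theorem follows from Lemmas~\ref{lem:clears} and~\ref{lem:all} below. Call a job $p$ \emph{sold} if $R(p)$ contains no free job. An augmenting path, read from its free applicant, visits jobs along arcs and ends at a free job. So it cannot enter $R(p)$ when $p$ is sold. Conversely, a free applicant of $G$ with an unsold first job starts an augmenting path. This gives the following.

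\begin{observation}\label{obs:sold}
Once $p$ is sold, $R(p)$ and the mates of its jobs never change. If an applicant $x$ of $G$ is free while $N$ is maximum, then all jobs in $f(x)$ are sold, and $x$ stays free.
\end{observation}

\begin{lemma}\label{lem:clears}
The first jobs and bids computed in Line 3 are those of the final $\lambda$, and the final $N$ clears $\lambda$.
\end{lemma}

\begin{proof}
Line 6 gives positive prices exactly to the sold jobs, so a positive price never changes. Suppose $\lambda(p)$ becomes positive in iteration $i$, and let $Y$ be the set of mates of $R(p)$. All first jobs of these applicants lie in $R(p)$. Had they all been inserted before iteration $i$, then by Observation~\ref{obs:sold} they would all have been matched by the end of iteration $i-1$. They would then have filled this same set of jobs, and $p$ would already have been sold. So some member of $Y$ was inserted in iteration $i$, and $\lambda(p)\le w_i$. Thus from any iteration $j$ onward prices move only within $[0,w_j]$, and Observation~\ref{obs:bid} gives the first claim.

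By~\eqref{eq:price}, free jobs cost zero. If $(x,p)\in N$, then $\lambda(p)\le b(x)$, and $p$ is a cheapest job of $f(x)$ because $R(q)\subseteq R(p)$ for all $q\in f(x)$. So $x$ accepts $p$.
\end{proof}

\begin{lemma}\label{lem:all}
Every popular matching clears the final $\lambda$.
\end{lemma}

\begin{proof}
Suppose the popular matching $M$ does not, and take $\pi$, $t$ and $T$ from Lemma~\ref{lem:cheap}. Let $p\in T$ and $x=M(p)$, so that
\[
p\in f(x)\qquad\text{and}\qquad\lambda(p)<t=\pi(p)\le b(x).
\]

We first show that $x$ is matched in $N$. Suppose not, and let $x$ be inserted in iteration $i$. By Observation~\ref{obs:sold}, $p$ was sold by the end of the batch of $x$, so all jobs of $R(p)$ are matched in $N$ to applicants from that batch or earlier ones. If $b(x)=w_i$, all of them bid at least $b(x)$, contradicting $\lambda(p)<b(x)$. So $b(x)<w_i$, and $p$ belongs to
\[
S=\{q\in R(p):\pi(q)<w_i\}.
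\]
Take $q\in S$ and $y=N(q)$. Since $\pi(q)<w_i\le w(y)$, condition (A3) shows that $y$ finds $M(y)$ at least as good as its first job $q$. Also $\lambda(M(y))\le\pi(M(y))\le w(y)$. Hence $M(y)\in f(y)\subseteq R(p)$, and (A2) gives $\pi(M(y))\le\pi(q)$, so $M(y)\in S$. Thus $M$ matches $|S|$ such applicants $y$, and $x$ besides, into $S$. This is impossible.

So $p'=N(x)$ exists, and it lies in $f(x)$ together with $p$. By (A2) at $\lambda$ and at $\pi$,
\[
\lambda(p')\le\lambda(p)<t=\pi(p)\le\pi(p').
\]
The injective map $p\mapsto p'$ therefore permutes $T$. In other words, $N$ and $M$ match $T$ to the same set of applicants.

Now let $U=\{q:\pi(q)\ge t\}$. We claim that every $q\in U$ has $\beta(q)\ge t$ and sends arcs only into $U$. If $\lambda(q)\ge t$, this follows from~\eqref{eq:price} and $\pi\ge\lambda$. Otherwise $q\in T$, so $N(q)=M(p)$ for some $p\in T$. This applicant bids at least $t$, and its first jobs lie in $U$ by (A2). The claim and~\eqref{eq:price} give $\lambda\ge t$ on all of $U$, a contradiction since $\emptyset\ne T\subseteq U$.
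\end{proof}

\subsection{Implementation}\label{sec:impl}

After the auction, augment $N$ to a maximum matching of $H_\lambda$. Jobs of positive price stay matched, so the result still clears $\lambda$. By Theorem~\ref{thm:ties-char}, it is popular if it is complete. If it is not, $H_\lambda$ has no complete matching, and no popular matching exists.

Started from any matching, the algorithm of Hopcroft and Karp~\cite{HK73} augments it to a maximum one in $O(\sqrt n)$ phases of $O(m)$ time each, and every phase but the last enlarges the matching. We call it $2k+1$ times, and $N$ grows at most $n$ times in all. Since $k\le n$, there are $O(\min(k\sqrt n,n))$ phases altogether.

Line 3 takes $O(m)$ time in total, and selecting a batch takes $O(n)$ time. For Line 6, go through the jobs $q$ by non-decreasing $\beta(q)$. If $q$ is unmarked, search backward along arcs from $q$ through unmarked jobs, and mark each job found, including $q$, with the price $\beta(q)$. This evaluates~\eqref{eq:price} in $O(m)$ time, as there are at most $m$ arcs. The order of the jobs is read off a list of the applicants sorted by bid, which we maintain by sorting each category and merging it in. These steps cost $O(km+n\log n)$ overall, which is within the bound for the phases.

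\begin{theorem}[Mestre~\cite{M07}]
For lists with ties, $O(\min(k\sqrt n,n)\,m)$ time suffices to decide whether a weighted popular matching exists and to construct one if it does.
\end{theorem}

A largest popular matching needs one more call. Let $L$ be the set of last resorts of price zero; the other last resorts are used by every popular matching. The output $N$ of the auction avoids $L$, because $N(x)=l(x)$ implies $f(x)=\{l(x)\}$ and $\lambda(l(x))=b(x)>0$. Augment $N$ to a maximum matching first in $H_\lambda-L$ and then in $H_\lambda$. The result covers as many jobs outside $L$ as any matching of $H_\lambda$, so if it is complete it uses the fewest last resorts.

\section{Conclusion}

The weighted popular matchings of an instance are the complete matchings that clear a single price vector, and a greedy auction finds that vector. In particular, a popular matching exists exactly when all applicants can be given distinct jobs that they accept at the auction prices. Lemma~\ref{lem:max} uses only the acceptance conditions and counting. We do not know whether it has a matroid analogue that would similarly shorten the proof of Iwamasa et al.~\cite{IKMT26}.

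\end{document}
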